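\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\lT}{\le_{\mathrm{T}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\fin}[1]{[#1]^{<\aleph_0}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rf}{ref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
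\newtheorem{question}[theorem]{Question}
\begin{document}
\title{Transferring ultrafilters to Cohen and random algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove in $\mathrm{ZFC}$ that the Cohen and random algebras on $\aleph_1$ generators have the same ultrafilter numbers as their countably generated counterparts. We also show that $\dd=2^{\aleph_0}$, and hence the Continuum Hypothesis, gives an ultrafilter on the random algebra which is not Tukey maximal. This solves two of the three problems left open by Brendle and Parente. We settle the third when $2^{\aleph_0}\le\aleph_2$, by computing the ultrafilter number of every Cohen and random algebra; for larger values of the continuum it remains open.
\end{abstract}
\maketitle

\section{Introduction}

An ultrafilter may be simple because it has a small base, or because its cofinal type is not the largest possible one. Over $\omega$ the second notion goes back to Isbell \cite{isbell}, and Cancino-Manr\'iquez and Zapletal \cite{cz} have shown that, consistently, every non-principal ultrafilter is Tukey maximal. Brendle and Parente \cite{bp} studied both notions on the Cohen algebras $\C_\kappa$ and the random algebras $\B_\kappa$. They gave lower bounds for the ultrafilter numbers of these algebras, forced them to be small, and constructed non-maximal ultrafilters on $\C_\omega$ from $\dd=2^{\aleph_0}$ and on $\B_\omega$ from $\Diamond$. Later, Brendle, Hru\v{s}\'ak and Parente \cite{bhp} proved $\cof(\M)\le\uu(\C_\omega)$ and derived $\uu(\C_\omega)=\aleph_1$ from a parametrized diamond principle.

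Three problems were left open in \cite{bp}:
\begin{itemize}
\item whether $\uu(\C_\omega)=\uu(\C_{\omega_1})$ and $\uu(\B_\omega)=\uu(\B_{\omega_1})$ hold in $\mathrm{ZFC}$ (after Theorem 3.3);
\item whether $2^{\aleph_0}=\aleph_1$ yields a non-maximal ultrafilter on $\B_\omega$ (Question 5.3);
\item whether $\uu(\B_\omega)<\uu(\C_\omega)$ is consistent (Question 3.10).
\end{itemize}
We answer the first two positively. For the third we obtain only a partial answer: the inequality implies $\cof(\M)\ge\aleph_2$ and $2^{\aleph_0}\ge\aleph_3$. We do not know whether it is consistent.

Section \ref{s:local} introduces a local form of Rudin-Keisler reducibility. It is flexible enough to carry an ultrafilter to a larger algebra, while keeping control of both the size of a base and the Tukey type.

In Section \ref{s:number} we use it twice: to pass from $\aleph_0$ to $\aleph_1$ generators, and to lift ultrafilters from $\omega$ to the algebras. It follows that the diamond principle of \cite{bhp} can be replaced by the necessary and sufficient condition $\uu=\cof(\M)=\aleph_1$. Along the way we answer the question of \cite{bhp} on refining maximal antichains of $\B_\omega$.

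The remaining sections concern Tukey types. Section \ref{s:random} shows that the ultrafilters used in \cite{bp} for the Cohen algebra also work for random algebras. Section \ref{s:isbell} compares Isbell's problem on the algebras with the classical one.

\section{Locally reducible ultrafilters}\label{s:local}

All Boolean algebras in this paper are complete and c.c.c. For directed sets $D$ and $E$, we write $D\lT E$ if there are maps $f\colon D\to E$ and $g\colon E\to D$ such that $f(d)\le e$ implies $d\le g(e)$. In that case $\cof(D)\le\cof(E)$.

An ultrafilter $U$ on $\A$ is directed by $\ge$, and it is \emph{Tukey maximal} if $\fin{\A}\lT U$. The \emph{ultrafilter number} $\uu(\A)$ is the least value of $\cof(U)$ for a non-principal ultrafilter $U$ on $\A$, and $\uu=\uu(\mathcal{P}(\omega))$.

\begin{proposition}[{\cite[Propositions 2.5 and 2.7]{bp}}]\label{p:facts} Let $U$ be an ultrafilter on $\A$.
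\begin{enumerate}
\item For infinite $\kappa$, we have $\fin{\kappa}\lT U$ if and only if there is $X\subseteq U$ of cardinality $\kappa$ such that $\bigwedge Y\notin U$ for every infinite $Y\subseteq X$.
\item If $h\colon\D\to\A$ is a complete homomorphism, then $h^{-1}[U]\lT U$.
\end{enumerate}
\end{proposition}

A \emph{partition} of $\A$ is a countable family $\langle a_i\mid i\in I\rangle$ of pairwise disjoint elements, possibly zero, with supremum $1$. The \emph{trace} of $U$ on it is the ultrafilter
\[
\Bigl\{X\subseteq I\Bigm|\bigvee_{i\in X}a_i\in U\Bigr\}.
\]
By Proposition \ref{p:facts}, every trace of $U$ is Tukey reducible to $U$.

\begin{definition}[Star\'y \cite{stary}] An ultrafilter is a \emph{coherent $P$-ultrafilter} if all its traces are $P$-points, where principal ultrafilters count as $P$-points.
\end{definition}

On $\mathcal{P}(\omega)$ these are just the $P$-points. Murakami \cite{murakami} defined the Rudin-Keisler ordering on Boolean algebras by means of a single complete homomorphism. We allow $\aleph_1$ of them, each defined on a subalgebra.

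\begin{definition} An ultrafilter $U$ on $\A$ is \emph{locally reducible} to an ultrafilter $V$ on $\D$ if there are complete subalgebras $\A_\alpha\subseteq\A$ and complete homomorphisms $h_\alpha\colon\A_\alpha\to\D$, for $\alpha<\omega_1$, such that:
\begin{itemize}
\item every maximal antichain of $\A$ is included in some $\A_\alpha$;
\item $U\cap\A_\alpha=h_\alpha^{-1}[V]$ for all $\alpha<\omega_1$.
\end{itemize}
\end{definition}

The first clause implies $\A=\bigcup_{\alpha<\omega_1}\A_\alpha$.

\begin{proposition}\label{p:local} Suppose $U$ is locally reducible to $V$. Then:
\begin{enumerate}
\item $U\lT V\times\fin{\omega_1}$, and so $\cof(U)\le\cof(V)+\aleph_1$;
\item if $\cf(\kappa)>\aleph_1$ and $\fin{\kappa}\lT U$, then $\fin{\kappa}\lT V$;
\item if $V$ is a coherent $P$-ultrafilter, then so is $U$.
\end{enumerate}
\end{proposition}
\begin{proof} (1) For $v\in V$ and $\alpha<\omega_1$, let
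\[
g_\alpha(v)=\bigwedge\{b\in\A_\alpha\mid v\le h_\alpha(b)\}.
\]
Since $h_\alpha$ is complete, $v\le h_\alpha(g_\alpha(v))$, and therefore $g_\alpha(v)\in U$. Put $g(v,F)=\bigwedge_{\alpha\in F}g_\alpha(v)$ for finite $F\subseteq\omega_1$. Given $u\in U$, choose $\alpha$ with $u\in\A_\alpha$ and put $f(u)=\langle h_\alpha(u),\{\alpha\}\rangle$. If $v\le h_\alpha(u)$ and $\alpha\in F$, then $g(v,F)\le g_\alpha(v)\le u$, as required.

(2) Let $X\subseteq U$ be as in Proposition \ref{p:facts}(1). For some $\alpha$ the set $X\cap\A_\alpha$ has cardinality $\kappa$. Hence $\fin{\kappa}\lT U\cap\A_\alpha\lT V$.

(3) Any partition $\langle a_i\mid i\in I\rangle$ of $\A$ lies in some $\A_\alpha$. The trace of $U$ on it equals the trace of $V$ on the partition $\langle h_\alpha(a_i)\mid i\in I\rangle$.
\end{proof}

The homomorphisms will come from the next lemma. It is the folklore fact that reduced powers are countably closed.

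\begin{lemma}\label{l:chain} Let $\mathbb{P}$ be a partial order, let $D_\alpha\subseteq\mathbb{P}$ be dense for $\alpha<\omega_1$, and let $x\colon\omega\to\mathbb{P}$. There are functions $x_\alpha\colon\omega\to D_\alpha$ such that:
\begin{itemize}
\item $x_\alpha(n)\le x(n)$ for all $\alpha$ and $n$;
\item if $\alpha<\beta$, then $x_\beta(n)\le x_\alpha(n)$ for all but finitely many $n$.
\end{itemize}
\end{lemma}
\begin{proof} Choose $x_0(n)\in D_0$ below $x(n)$. For $\beta>0$, fix a non-decreasing sequence $\langle\alpha_j\mid j<\omega\rangle$ cofinal in $\beta$. By induction there are $0=k_0<k_1<\cdots$ such that $x_{\alpha_j}(n)\le x_{\alpha_i}(n)$ whenever $i\le j$ and $n\ge k_j$. For $k_j\le n<k_{j+1}$, choose $x_\beta(n)\in D_\beta$ below $x_{\alpha_j}(n)$. Then $x_\beta(n)\le x_{\alpha_i}(n)$ for all $n\ge k_i$, and the second clause follows.
\end{proof}

\section{The ultrafilter number}\label{s:number}

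Let $\C_\kappa$ and $\B_\kappa$ be the quotients of the Baire $\sigma$-algebra of ${}^\kappa2$ by the meagre sets and the null sets, respectively. When an argument works for both, we write $\K_\kappa$. We use the following standard facts, for which see \cite[Sections 2 and 3]{bp}.

The algebra $\K_\kappa$ is atomless and has cardinality $\kappa^{\aleph_0}$. Each element depends on a countable set of coordinates, and non-zero elements depending on disjoint sets of coordinates are compatible. An injection $e\colon\alpha\to\beta$ induces a complete embedding $e_*\colon\K_\alpha\to\K_\beta$. We regard $\K_\alpha$ as a subalgebra of $\K_\beta$ for $\alpha\le\beta$, so that $e\subseteq e'$ implies $e_*\subseteq e'_*$.

Let $U$ be an ultrafilter on $\K_\kappa$. For each coordinate $\xi$, let $y_\xi$ be whichever of the two elements determined by the value at $\xi$ belongs to $U$. If $\xi_0,\xi_1,\dots$ are distinct, then $\bigwedge_ky_{\xi_k}=0$. Therefore the elements
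\begin{equation}\label{e:first}
d_k=\neg y_{\xi_k}\wedge\bigwedge_{j<k}y_{\xi_j}\qquad(k<\omega)
\end{equation}
form a maximal antichain disjoint from $U$.

The known lower bounds are as follows.

\begin{theorem}[{\cite{burke}, \cite[Theorem 3.3]{bp}, \cite[Section 5]{bhp}}]\label{t:known} We have
\begin{gather*}
\max\{\uu,\cof(\M)\}\le\uu(\C_\omega)\le\uu(\C_{\omega_1}),\\
\max\{\uu,\cof(\N)\}\le\uu(\B_\omega)\le\uu(\B_{\omega_1}).
\end{gather*}
\end{theorem}

Our first result reverses the last inequality in each line.

\begin{theorem}\label{t:omega1} For every ultrafilter $V$ on $\K_\omega$ there is an ultrafilter on $\K_{\omega_1}$ which is locally reducible to $V$. Consequently,
\[
\uu(\C_{\omega_1})=\uu(\C_\omega)\quad\text{and}\quad\uu(\B_{\omega_1})=\uu(\B_\omega).
\]
\end{theorem}

The idea is to use a different enumeration of the coordinates below each member of an antichain avoided by $V$. The enumerations need only cohere below all but finitely many members. This recalls the coherent sequences of injections used to build Aronszajn trees \cite{todorcevic}.

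\begin{proof} Fix a maximal antichain $\{a_n\mid n<\omega\}$ in $\K_\omega$ disjoint from $V$. Let $\mathbb{P}$ consist of the injections from a countable ordinal into $\omega$ with co-infinite range, ordered by reverse inclusion. For $\alpha<\omega_1$, the injections whose domain includes $\omega+\alpha$ form a dense set.

Apply Lemma \ref{l:chain} to these dense sets and restrict each $x_\alpha(n)$ to $\omega+\alpha$. We obtain injections $e^n_\alpha\colon\omega+\alpha\to\omega$ such that, for $\alpha<\beta$,
\begin{equation}\label{e:cohere}
e^n_\alpha\subseteq e^n_\beta\quad\text{for all but finitely many }n.
\end{equation}
Define $h_\alpha\colon\K_{\omega+\alpha}\to\K_\omega$ by
\[
h_\alpha(b)=\bigvee_{n<\omega}\bigl(a_n\wedge(e^n_\alpha)_*(b)\bigr).
\]
The algebra $\K_\omega$ is the product of the algebras $\K_\omega\rest a_n$, and each component of $h_\alpha$ is a complete homomorphism. Hence so is $h_\alpha$.

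Suppose $\alpha<\beta$ and $b\in\K_{\omega+\alpha}$. By \eqref{e:cohere}, the symmetric difference of $h_\alpha(b)$ and $h_\beta(b)$ lies below the supremum of finitely many $a_n$, so it is not in $V$. Thus
\[
h_\beta^{-1}[V]\cap\K_{\omega+\alpha}=h_\alpha^{-1}[V].
\]
Every countable subset of $\K_{\omega_1}$, and so every antichain, is included in some $\K_{\omega+\alpha}$. It follows that $U=\bigcup_{\alpha<\omega_1}h_\alpha^{-1}[V]$ is an ultrafilter on $\K_{\omega_1}$ which is locally reducible to $V$.

By Proposition \ref{p:local}(1) we get $\uu(\K_{\omega_1})\le\uu(\K_\omega)+\aleph_1$. The equalities now follow from Theorem \ref{t:known}.
\end{proof}

We next lift ultrafilters from $\omega$. Let $\rf(\A)$ be the least cardinality of a family of maximal antichains of $\A$ such that every maximal antichain is refined by a member of the family. It is shown in \cite[Section 3]{bhp} that this cardinal is unchanged if refinement is replaced by almost refinement, and that
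\[
\rf(\C_\omega)=\cof(\M).
\]
The question at the end of that section asks for the analogous equality for measure.

\begin{proposition}\label{p:ref} $\rf(\B_\omega)=\cof(\N)$.
\end{proposition}
\begin{proof} The union of a refining family is dense in $\B_\omega$. Every dense subset has cardinality at least $\cof(\N)$, by Cicho\'n, Kamburelis and Pawlikowski \cite{ckp}. So $\cof(\N)\le\rf(\B_\omega)$.

For the converse, let $\mu$ be the product measure. Let $Z_n$ be the countable set of pairs $\langle g,g'\rangle$ of continuous functions ${}^\omega2\to\omega$ with $\mu\{g\ne g'\}\le2\cdot4^{-n}$. We use Bartoszy\'nski's characterization of $\cof(\N)$ \cite{bartoszynski}; see also \cite[Section 5]{blass}. It gives a family $\mathcal{S}$ of $\cof(\N)$ functions $S$, with $S(n)\subseteq Z_n$ and $|S(n)|\le2^n$, such that for each $z\in\prod_nZ_n$ some $S\in\mathcal{S}$ satisfies $z(n)\in S(n)$ for all but finitely many $n$. After closing $\mathcal{S}$ under finite modifications, we may ask for this at every $n$.

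For $S\in\mathcal{S}$, put
\[
E_n=\bigcup_{\langle g,g'\rangle\in S(n)}\{g\ne g'\}\quad\text{and}\quad K_n={}^\omega2\setminus\bigcup_{m\ge n}E_m.
\]
Since $\mu(E_n)\le2^{1-n}$, the sets $K_n$ increase and their union has full measure. Let $K_{-1}=\emptyset$. Divide each $K_n\setminus K_{n-1}$ into finitely many Borel pieces on which $g$ is constant for all $\langle g,g'\rangle\in S(n)$. The non-null pieces form a maximal antichain $A_S$.

Now let $A$ be a maximal antichain, represented by the fibres of a Borel function $f\colon{}^\omega2\to\omega$. Choose continuous functions $f_n$ with $\mu\{f_n\ne f\}\le4^{-n}$. Then $\langle f_n,f_{n+1}\rangle\in Z_n$, so some $S\in\mathcal{S}$ contains this pair at every $n$. On $K_n$ we have $f_m=f_n$ for all $m\ge n$, and hence $f=f_n$ almost everywhere on $K_n$. Therefore $A_S$ refines $A$.
\end{proof}

\begin{theorem}\label{t:lift} Let $\A$ be infinite, with $\rf(\A)\le\aleph_1$. Every non-principal ultrafilter $p$ over $\omega$ is the trace of an ultrafilter on $\A$ which is locally reducible to $p$. Consequently, $\uu(\A)\le\uu$.
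\end{theorem}

The closest earlier construction is in \cite[Section 4]{bp2}, where antichains are refined modulo finite sets under the Continuum Hypothesis. Here the recursion does not depend on $p$, and the value of the continuum plays no role.

\begin{proof} Let $\{P_\alpha\mid\alpha<\omega_1\}$ be a refining family. Let $\A_\alpha$ be the complete subalgebra consisting of the suprema of subsets of $P_\alpha$. Then every maximal antichain is included in some $\A_\alpha$.

Fix an infinite maximal antichain $\{a_n\mid n<\omega\}$. We apply Lemma \ref{l:chain} to $\mathbb{P}=\A\setminus\{0\}$ and $x(n)=a_n$, taking for $D_\alpha$ the set of non-zero elements below a member of $P_\alpha$. Put
\[
U=\bigl\{b\in\A\bigm|\{n\mid x_\alpha(n)\le b\}\in p\text{ for some }\alpha<\omega_1\bigr\}.
\]
The functions $x_\alpha$ decrease modulo finite sets and $p$ is non-principal, so $U$ is a proper filter.

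Each $x_\alpha(n)$ lies below exactly one atom of $\A_\alpha$. Therefore
\[
h_\alpha(b)=\{n\mid x_\alpha(n)\le b\}
\]
defines a complete homomorphism $h_\alpha\colon\A_\alpha\to\mathcal{P}(\omega)$. For $b\in\A_\alpha$, we have $b\in U$ if $h_\alpha(b)\in p$, and $\neg b\in U$ otherwise. Hence $U$ is an ultrafilter and $U\cap\A_\alpha=h_\alpha^{-1}[p]$.

Since $x_0(n)\le a_n$ for all $n$, the trace of $U$ on $\langle a_n\mid n<\omega\rangle$ is $p$. In particular $U$ is non-principal. Finally, Proposition \ref{p:local}(1) gives $\cof(U)\le\cof(p)+\aleph_1=\cof(p)$.
\end{proof}

Combining the last four results, we obtain the following.

\begin{corollary}\label{c:aleph1} If $\cof(\M)=\aleph_1$, then $\uu(\C_\omega)=\uu(\C_{\omega_1})=\uu$. If $\cof(\N)=\aleph_1$, then $\uu(\B_\omega)=\uu(\B_{\omega_1})=\uu$. In particular,
\begin{gather*}
\uu(\C_\omega)=\aleph_1\iff\uu=\cof(\M)=\aleph_1,\\
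\uu(\B_\omega)=\aleph_1\iff\uu=\cof(\N)=\aleph_1.
\end{gather*}
\end{corollary}

For instance, all four cardinals equal $\aleph_1$ in the Sacks model. This gives another proof of the consistency of $\uu(\B_{\omega_1})<2^{\aleph_0}$ \cite[Theorem 3.8]{bp}.

Larger algebras require one more lower bound. For random algebras it also follows from Burke's work \cite{burke} on weak density; the argument below covers both cases.

\begin{lemma}\label{l:cover} For every infinite cardinal $\kappa$, we have $\cof([\kappa]^{\aleph_0},\subseteq)\le\uu(\K_\kappa)$.
\end{lemma}
\begin{proof} Index the coordinates of $\K_\kappa$ by ${}^{<\omega}\kappa$. For each $b\in\K_\kappa$, choose a countable set $\supp(b)$ of coordinates on which $b$ depends. Let $X$ be cofinal in an ultrafilter $U$.

Given $s\colon\omega\to\kappa$, form the antichain \eqref{e:first} with $\xi_k=s\rest k$. Some $b\in X$ lies below the supremum of the $d_k$ with $k$ even, or below the supremum of those with $k$ odd. We claim that $\supp(b)$ contains infinitely many $\xi_k$.

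Otherwise, fix $k$ such that $\xi_j\notin\supp(b)$ for all $j\ge k$. The element $b\wedge\bigwedge_{j<k}y_{\xi_j}$ belongs to $U$, so it is non-zero, and it does not depend on $\xi_k$ or $\xi_{k+1}$. It therefore meets both $\neg y_{\xi_k}$ and $y_{\xi_k}\wedge\neg y_{\xi_{k+1}}$. So $b$ meets both $d_k$ and $d_{k+1}$, a contradiction.

By the claim, the countable set $\bigcup\{\ran(t)\mid t\in\supp(b)\}$ includes $\ran(s)$. Thus $|X|$ countable sets suffice to cover all countable subsets of $\kappa$.
\end{proof}

\begin{theorem}\label{t:formula} Assume $2^{\aleph_0}\le\aleph_2$. For every infinite cardinal $\kappa$,
\begin{align*}
\uu(\C_\kappa)&=\max\bigl\{\uu,\ \cof(\M),\ \cof([\kappa]^{\aleph_0},\subseteq)\bigr\},\\
\uu(\B_\kappa)&=\max\bigl\{\uu,\ \cof(\N),\ \cof([\kappa]^{\aleph_0},\subseteq)\bigr\}.
\end{align*}
\end{theorem}
\begin{proof} If $\kappa\ge\aleph_2$, then
\[
|\K_\kappa|=\kappa^{\aleph_0}=2^{\aleph_0}\cdot\cof([\kappa]^{\aleph_0},\subseteq)=\cof([\kappa]^{\aleph_0},\subseteq).
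\]
This is the maximum on the right in both formulas, and Lemma \ref{l:cover} gives equality.

If $\kappa\le\aleph_1$, the third term is at most $\aleph_1$ and can be dropped. When $\cof(\M)=\aleph_1$, the first formula is Corollary \ref{c:aleph1}. Otherwise $\cof(\M)=2^{\aleph_0}=|\C_\kappa|$, and it follows from Theorem \ref{t:known}. The same two cases for $\cof(\N)$ give the second formula.
\end{proof}

\begin{corollary} If $\uu(\B_\omega)<\uu(\C_\omega)$, then $\cof(\M)\ge\aleph_2$ and $2^{\aleph_0}\ge\aleph_3$.
\end{corollary}
\begin{proof} If $\cof(\M)=\aleph_1$, then $\uu(\C_\omega)=\uu\le\uu(\B_\omega)$. So the hypothesis implies
\[
\aleph_2\le\cof(\M)\le\cof(\N)\le\uu(\B_\omega)<\uu(\C_\omega)\le2^{\aleph_0}.\qedhere
\]
\end{proof}

In particular, no countable-support iteration of length $\omega_2$ of proper forcings of size $\aleph_1$, over a model of the Continuum Hypothesis, can produce this inequality. The least configuration that we cannot decide is the following.

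\begin{question} Is it consistent that $\uu(\B_\omega)=\aleph_2$ and $\uu(\C_\omega)=\aleph_3$?
\end{question}

\section{Non-maximal ultrafilters on random algebras}\label{s:random}

By \cite[Theorem 4.6]{bp}, a coherent $P$-ultrafilter on $\A$ is not Tukey above $\fin{\pi(\A)^+}$, where $\pi(\A)$ is the least size of a dense subalgebra. This does not help for $\B_\omega$ under $\dd=2^{\aleph_0}$, since then $\pi(\B_\omega)=2^{\aleph_0}$. We show that density in the measure metric can take the place of $\pi(\A)$.

The main step is a characterization of coherent $P$-ultrafilters by convergent sequences. For $\mathcal{P}(\omega)$, it corresponds to the theorem of Dobrinen and Todor\v{c}evi\'c \cite{dt} that the $P$-points are exactly the ultrafilters which are basic in the sense of Solecki and Todor\v{c}evi\'c \cite{st}.

\begin{theorem}\label{t:basic} For an ultrafilter $U$ on $\A$, the following are equivalent:
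\begin{enumerate}
\item $U$ is a coherent $P$-ultrafilter;
\item whenever $x\in U$ and $x_n\in U$, for $n<\omega$, satisfy
\begin{equation}\label{e:conv}
\bigwedge_{m<\omega}\bigvee_{n\ge m}(x\wedge\neg x_n)=0,
\end{equation}
there is an infinite $Z\subseteq\omega$ with $\bigwedge_{n\in Z}x_n\in U$.
\end{enumerate}
\end{theorem}
\begin{proof} $(1\Longrightarrow2)$ Put $w_n=x\wedge\neg x_n$, so that $w_n\notin U$. For finite $s\subseteq\omega$, let
\[
c_s=\bigwedge_{n\in s}w_n\wedge\bigwedge_{n\notin s}\neg w_n.
\]
These elements are pairwise disjoint, and $\bigvee_{s\subseteq m}c_s=\bigwedge_{n\ge m}\neg w_n$ by finite distributivity. By \eqref{e:conv}, they form a partition. Let $q$ be the trace of $U$ on it.

For each $k$, we have $\{s\mid s\cap k=\emptyset\}\in q$, because the corresponding supremum is $\bigwedge_{n<k}\neg w_n\in U$. Since $q$ is a $P$-point, there is $Y\in q$ such that, for each $k$, only finitely many $s\in Y$ meet $k$.

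Choose $n_0<n_1<\cdots$ so that $n_{j+1}$ exceeds all elements of every $s\in Y$ which meets $n_j+1$. Then each $s\in Y$ contains at most one $n_j$. Let
\[
Z_i=\{n_{2j+i}\mid j<\omega\}\quad\text{and}\quad Y_i=\{s\in Y\mid s\cap Z_i=\emptyset\}\qquad(i<2).
\]
As $Y=Y_0\cup Y_1$, some $Y_i$ belongs to $q$. The element $x\wedge\bigvee_{s\in Y_i}c_s$ is then in $U$. For $n\in Z_i$ it is disjoint from $w_n$, and hence below $x_n$. Thus $\bigwedge_{n\in Z_i}x_n\in U$.

$(2\Longrightarrow1)$ Let $\langle a_i\mid i<\omega\rangle$ be a partition, and let $X_0\supseteq X_1\supseteq\cdots$ belong to the trace of $U$. Put $x=1$ and $x_n=\bigvee\{a_i\mid i\in X_n\cup n\}$. Then $\bigvee_{n\ge m}\neg x_n\le\bigvee_{i\ge m}a_i$, so \eqref{e:conv} holds. If $Z$ is as in (2), the set $\bigcap_{n\in Z}(X_n\cup n)$ belongs to the trace and is almost included in every $X_n$.
\end{proof}

\begin{theorem}\label{t:random} Let $\kappa$ be an infinite cardinal. If $U$ is a coherent $P$-ultrafilter on $\B_\kappa$, then $\fin{\kappa^+}\not\lT U$.
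\end{theorem}
\begin{proof} Give $\B_\kappa$ the metric $\mu(a\mathbin{\triangle}b)$. The classes of clopen sets form a dense set of cardinality $\kappa$, so every subspace has at most $\kappa$ isolated points.

Let $X\subseteq U$ have cardinality $\kappa^+$. Choose $x\in X$ which is not isolated in $X$, and distinct $x_n\in X$ with $\mu(x\mathbin{\triangle}x_n)\le2^{-n}$. Then
\[
\mu\Bigl(\bigvee_{n\ge m}(x\wedge\neg x_n)\Bigr)\le2^{1-m},
\]
which gives \eqref{e:conv}. By Theorem \ref{t:basic}, some infinite subset of $X$ has its infimum in $U$. The conclusion follows from Proposition \ref{p:facts}(1).
\end{proof}

The bound is sharp, since every ultrafilter on $\B_\kappa$ is Tukey above $\fin{\kappa}$ \cite[Theorem 2.12]{bp}. For existence we use the following result.

\begin{proposition}[{Star\'y \cite[Proposition 3.4]{stary}}]\label{p:stary} If $\dd=2^{\aleph_0}$, then every infinite complete c.c.c.\ Boolean algebra of cardinality $2^{\aleph_0}$ carries a non-principal coherent $P$-ultrafilter.
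\end{proposition}

\begin{corollary}\label{c:random} Assume $\dd=2^{\aleph_0}$ and let $\aleph_0\le\kappa\le2^{\aleph_0}$. There is an ultrafilter on $\B_\kappa$ which is not Tukey maximal if and only if $\kappa<2^{\aleph_0}$. In particular, $2^{\aleph_0}=\aleph_1$ implies that there is one on $\B_\omega$.
\end{corollary}
\begin{proof} We have $|\B_\kappa|=2^{\aleph_0}$. If $\kappa<2^{\aleph_0}$, apply Proposition \ref{p:stary} and Theorem \ref{t:random}. If $\kappa=2^{\aleph_0}$, every ultrafilter is maximal by the bound just quoted.
\end{proof}

\section{Isbell's problem on the algebras}\label{s:isbell}

The algebras $\mathcal{P}(\omega)$, $\K_\omega$ and $\K_{\omega_1}$ all have cardinality $2^{\aleph_0}$. By Proposition \ref{p:facts}(2), a non-maximal ultrafilter on $\K_{\omega_1}$ restricts to one on $\K_\omega$. A non-maximal ultrafilter on $\K_\omega$, in turn, has a non-principal and non-maximal trace on the antichain \eqref{e:first}.

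Hence all ultrafilters on $\K_\omega$ are maximal in the models of \cite{cz}, and the hypothesis of Corollary \ref{c:random} cannot simply be omitted. The results of Section \ref{s:number} give converses to both steps.

\begin{theorem}\label{t:isbell} Assume $\cf(2^{\aleph_0})>\aleph_1$.
\begin{enumerate}
\item There is a non-maximal ultrafilter on $\K_{\omega_1}$ if and only if there is one on $\K_\omega$.
\item If $\cof(\M)=\aleph_1$, there is a non-maximal ultrafilter on $\C_\omega$ if and only if there is a non-principal non-maximal ultrafilter over $\omega$.
\item If $\cof(\N)=\aleph_1$, the same equivalence holds for $\B_\omega$.
\end{enumerate}
\end{theorem}
\begin{proof} The forward implications were noted above. For the converses, Proposition \ref{p:local}(2) with $\kappa=2^{\aleph_0}$ shows that an ultrafilter locally reducible to a non-maximal one is non-maximal. Now (1) follows from Theorem \ref{t:omega1}. Parts (2) and (3) follow from Theorem \ref{t:lift}, since $\rf(\C_\omega)=\cof(\M)$ and $\rf(\B_\omega)=\cof(\N)$.
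\end{proof}

If we start from a $P$-point, no assumption on the continuum is needed.

\begin{corollary} Suppose there is a non-principal $P$-point. If $\cof(\M)=\aleph_1$, then $\C_\omega$ carries a coherent $P$-ultrafilter which is not Tukey above $\fin{\omega_1}$. If $\cof(\N)=\aleph_1$, then so does $\B_\omega$.
\end{corollary}
\begin{proof} Theorem \ref{t:lift} and Proposition \ref{p:local}(3) give a coherent $P$-ultrafilter. Apply \cite[Theorem 4.6]{bp} to $\C_\omega$, and Theorem \ref{t:random} to $\B_\omega$.
\end{proof}

When $2^{\aleph_0}\le\aleph_2$, either $\dd=2^{\aleph_0}$ or $\dd=\aleph_1<2^{\aleph_0}=\aleph_2$. Recall also that $\cof(\M)=\max\{\dd,\non(\M)\}$. So Theorem \ref{t:isbell}, Corollary \ref{c:random} and \cite[Corollary 4.7]{bp} show that a non-principal non-maximal ultrafilter over $\omega$ yields one on $\C_\omega$ unless $\dd<\non(\M)$, and one on $\B_\omega$ unless $\dd<\cof(\N)$. We do not know whether these exceptions are necessary.

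\begin{question} Is it consistent that some non-principal ultrafilter over $\omega$ is not Tukey maximal, while every ultrafilter on $\C_\omega$, or every ultrafilter on $\B_\omega$, is Tukey maximal?
\end{question}

\end{document}
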